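\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{cor}[definition]{Corollary}
\newtheorem{fact}[definition]{Fact}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\inn}{in}
\DeclareMathOperator{\out}{out}
\newcommand*{\mC}{\mathcal{C}}
\newcommand*{\mF}{\mathcal{F}}
\newcommand*{\mK}{\mathcal{K}}
\newcommand*{\mP}{\mathcal{P}}
\newcommand*{\mQ}{\mathcal{Q}}
\newcommand*{\mS}{\mathcal{S}}
\newcommand*{\mT}{\mathcal{T}}
\newcommand*{\Sg}{\Sigma}
\newcommand*{\ov}{\overline}

\begin{document}

\title[Ringel's conjecture beyond string algebras]{Ringel's conjecture for domestic algebras with strongly simply
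connected coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the indecomposable pure injective modules over every domestic algebra having a strongly simply connected
Galois covering with torsion-free group, in particular over every domestic monomial algebra. All these algebras turn
out to have finite Krull--Gabriel dimension.
\end{abstract}

\maketitle

\section{Introduction}

Over a finite dimensional algebra of infinite representation type, the indecomposable pure injective modules comprise
the finite dimensional indecomposables and various limits of these. When the algebra is domestic one hopes to list all
the limits, as has been done for tame hereditary algebras \cite{Pre98,Rin98}.

For domestic string algebras Ringel \cite{Rin95,Rin00} proposed such a list. It consists of band modules and of modules
attached to strings whose infinite ends are eventually periodic, each end being realized as a direct sum or as a direct
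product. Building on Harland's thesis \cite{Har}, Puninski and Prest \cite{PP} proved that the list is complete.
Laking, Prest and Puninski \cite{LPP} then showed that these algebras have finite Krull--Gabriel dimension; see
\cite{BC,Sar} for further work on string algebras. Finiteness of this dimension is also known for domestic strongly
simply connected algebras \cite{Wen} and domestic cycle-finite algebras \cite{Sk16}. Galois coverings have been applied
to such questions by Pastuszak \cite{Pas} and Bushell \cite{Bus}, in the locally support-finite case. That case excludes
the universal covering of any string algebra with a band.

In this paper we remove the biserial hypothesis from the theorem of Puninski and Prest: we classify the indecomposable
pure injective modules over \emph{every} domestic monomial algebra. The relations need not even be monomial. It is enough
that the algebra have a strongly simply connected Galois covering with torsion-free group. The list (Theorem \ref{main})
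again consists of band modules and of modules with periodic tails, completed in Ringel's manner. The middle of the string
is now replaced by a `core', which is finite dimensional or is tilted from a Pr\"ufer, adic or generic module over a
tame hereditary algebra.

We do not use the theorem of \cite{PP}. We first show that the finite dimensional indecomposables over the covering
follow periodic lines outside a uniformly bounded number of vertices. This step rests on structure theorems of
Assem, Bongartz, de la Pe\~na, Skowro\'nski and Tom\'e. We then pass to limits over the covering, and finally descend.
In the descent, indecomposable summands of the pull-up of a module play the part which homogeneous elements play in
\cite{Har,PP}.

The proof also shows that our algebras have finite Krull--Gabriel dimension, and therefore no superdecomposable pure
injective modules. Prest has conjectured this finiteness for all domestic algebras, and the case of strongly simply
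connected coverings is raised in \cite[Sect.~1]{Pas}. We do not settle the conjecture, or the classification problem, for
domestic algebras without such a covering.

\section{Basics}\label{S-bas}

Let $K$ be an algebraically closed field and let $R=KQ/I$ be a locally bounded category. An $R$-module is a
representation $X$ of $(Q,I)$, with spaces $X(y)$ of any dimension. We assume that $R$ is \emph{strongly simply
connected}: $Q$ is connected and has no oriented cycles, finite sets of vertices have finite convex hulls, and every
finite connected convex subcategory is simply connected. Let $G$ be a torsion-free group of automorphisms of $(Q,I)$
acting on vertices freely and with finitely many orbits.

Throughout, the algebra $A=R/G$ is \emph{domestic}. That is, it is tame, and the number of one-parameter families of
indecomposables needed in dimension $d$ is bounded independently of $d$ (see \cite{CB}). For instance, $A$ may be any
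connected domestic monomial algebra: the universal covering of its quiver is a tree, and $G$ is free.

Fix $\ell$ such that all paths of length $\ell$ lie in $I$. Distances are measured in the underlying graph of $Q$, and
\emph{bounded} means bounded in terms of $R$ and $G$ only.

The pull-up functor $F_\bullet$ from $A$-modules to $R$-modules has a left adjoint $F_\lambda$ and a right adjoint
$F_\rho$, where $F_\lambda X=\bigoplus_yX(y)$ and $F_\rho X=\prod_yX(y)$. We have
$$
F_\bullet F_\lambda X=\bigoplus_{g\in G}gX,\qquad F_\bullet F_\rho X=\prod_{g\in G}gX .
$$
The functor $F_\bullet$ preserves pure embeddings and pure injectivity; by adjunction $F_\rho$ preserves pure
injectivity.

A convex tame concealed subcategory of $R$ will be called \emph{critical}. On finite dimensional indecomposables
$F_\lambda$ preserves indecomposability and identifies only $G$-translates \cite{Gab}. Hence every finite convex
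subcategory of $R$ is domestic (see \cite{Sk97b}). Different orbits of critical subcategories give different
one-parameter families over $A$, so there are finitely many such orbits. In particular, critical subcategories have
bounded size.

Following \cite{DS}, a \emph{line} is a convex subcategory of $R$ whose quiver has type $\mathbb A_\infty^\infty$ and
carries no relations. It is \emph{periodic} if its stabilizer in $G$ is non-trivial. The stabilizer is then generated by a
translation $T$. The letters $L,L'$ will always denote periodic lines. Let $M_L$ be the module with $K$ at each vertex of
$L$ and identity maps along $L$; note that $\End M_L=K$. The push-down $F_\lambda M_L$ is free of finite rank over
$K[T^{\pm1}]$, and for any $K[T^{\pm1}]$-module $V$ we form the \emph{band module}
$$
M(L,V)=F_\lambda M_L\otimes_{K[T^{\pm1}]}V .
$$
Its pull-up is the direct sum of the modules $M_{L'}\otimes_KV$ with $L'$ in the orbit of $L$.

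We write $\mF(R)$ for the abelian category of functors on $R$-modules given by pp-pairs, and similarly for other rings.
Indecomposable pure injective modules, which form the Ziegler spectrum, will be called \emph{points}.

\begin{fact}\label{pp}(see \cite{Preb})

(i) Functors in $\mF(R)$ commute with products, direct limits and ultraproducts, and are exact on pure exact sequences.
Serre subcategories of $\mF(R)$ correspond, by vanishing, to definable subcategories and to closed sets of points.
The finite dimensional points are dense.

(ii) If a class of modules is closed under products and ultraproducts, then the pure submodules of its members form a
definable subcategory. Every module has a pure injective ultrapower.

(iii) Let $s$ be simple modulo a Serre subcategory $\mK$. There is a unique point $X$ on which $\mK$ vanishes and $s$ does
not. If $\mK$ vanishes on a pure injective module $M$, and $a_0\in s(X)$, $a\in s(M)$ are nonzero, then some split embedding
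$X\to M$ takes $a_0$ to $a$.

(iv) A module $X$ is pure injective if and only if each summation map $X^{(J)}\to X$ extends to $X^J$.
\end{fact}

The same statements hold over $A$. In (iii) we say that $s$ \emph{isolates} $X$.

The \emph{Krull--Gabriel filtration} of an abelian category is obtained by repeatedly factoring out the objects of finite
length. The corresponding dimension of an object is the m-dimension of its lattice of subobjects. A category has finite
Krull--Gabriel dimension if some Serre subcategory and the quotient by it do. The category $\mF(K[T^{\pm1}])$ has
dimension $2$. By the \emph{dimension of a functor on a class $\mC$} of modules we mean its dimension modulo the functors
vanishing on $\mC$.

\section{Finite dimensional modules}\label{S-fin}

We begin by recording the results on finite dimensional modules that we need. Recall that an indecomposable module is
\emph{directing} if it lies on no cycle of nonzero non-isomorphisms between indecomposables.

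\begin{fact}\label{ssc}
Let $B$ be a domestic strongly simply connected algebra.

(i) (\cite[Sect.~4]{Sk97a}) There are finitely many convex subcategories of $B$, each a coil algebra, over which all but
finitely many indecomposable $B$-modules are defined. The remaining indecomposables are directing.

(ii) (\cite[Sect.~4]{AST}) Suppose that $B$ is a coil algebra, that is, it is obtained from a critical subcategory $D$ by
admissible operations. Its Auslander--Reiten quiver is $\mP\cup\mT\cup\mQ$. Here $\mP$ is the preprojective component of a
convex subcategory $B^-$ and contains no injectives, and $\mQ$ is the preinjective component of a convex subcategory $B^+$
and contains no projectives. Both $B^\pm$ are tilted of Euclidean type. The family $\mT$ consists of pairwise orthogonal
standard coils, almost all of which are tubes of $D$. A coil has finitely many modules in each dimension,
$\rad^\infty$ vanishes on $\mT$, and $\Hom(\mQ,\mT)=0=\Hom(\mT,\mP)$.

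(iii) (\cite{Bon83,Rin84,Pen93}) The support of a directing module $M$ is convex, is a tilted algebra, and contains at
most two critical subcategories. Its Tits form takes the value $1$ on the dimension vector of $M$.

(iv) (\cite{Bon83,Pen91}) The Tits form $q$ of $B$ is non-negative on non-negative vectors. If $v\neq0$ is non-negative and
$q(v)=0$, then infinitely many non-isomorphic modules have dimension vector $v$.

(v) (\cite{Sk97a,Sk16}) $B$ is cycle-finite and has Krull--Gabriel dimension at most $2$.
\end{fact}

By (i) and (ii), in each dimension almost all indecomposable $B$-modules lie in homogeneous tubes of critical
subcategories. Moreover a domestic coil algebra contains just one critical subcategory. If $B$ contains none, then it is
representation-directed.

\begin{fact}\label{fin}

(i) (second Brauer--Thrall theorem, see \cite{Bon13}) An algebra with finitely many indecomposables in each dimension is
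representation-finite.

(ii) (\cite{BG,Gab}) A representation-finite algebra whose quiver has no oriented cycles has a simply connected Galois
covering. Each of its indecomposables is the push-down of a sincere indecomposable over a representation-directed convex
subcategory of that covering.

(iii) (Ovsienko, see \cite{Rin84}) Positive roots of a weakly positive integral unit form have coordinates at most $6$.
So do the dimension vectors of indecomposables over representation-directed algebras.

(iv) (\cite{Bon82}, \cite[Ch.~6]{Rin84}) There is an absolute bound on the number of vertices of valency other than $2$
in the quiver of a representation-directed algebra with a sincere indecomposable module.
\end{fact}

Part (iv) is read off from Bongartz's list, in which the quivers with more than $13$ vertices arise from finitely many
graphs by subdividing edges. We need a relative form of (iii).

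\begin{lemma}\label{ovs}
Let $q$ be an integral unit form which is non-negative on non-negative vectors. Suppose that every non-negative zero of
$q$ has $y$-coordinate $0$. If $d\geq0$ and $q(d)=1$, then $d_y\leq6$.
\end{lemma}
\begin{proof}
Use induction on $\sum d_i$, for all such forms at once. We may assume that all coordinates of $d$ are positive. If no
coefficient $q_{ij}$ with $i,j\neq y$ is negative, then $q$ is weakly positive and Fact \ref{fin}(iii) applies. Otherwise
choose such a negative $q_{ij}$, with $d_i\leq d_j$, and put $v=e_i+e_j$. Since $q(v)\geq 0$, we have $q_{ij}\in\{-1,-2\}$.

If $q_{ij}=-1$, replace the basis vector $e_i$ by $v$. This gives a unit form with a smaller non-negative cone, so the
hypotheses persist. The only change in the coordinates of $d$ is that $d_j$ becomes $d_j-d_i$.

If $q_{ij}=-2$, then $q(d+nv)=1+nb$ for some integer $b$, and large $n$ show that $b\geq0$. So $q(d-v)\leq1$. As $d-v$ is
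non-negative with nonzero $y$-coordinate, $q(d-v)=1$, and we replace $d$ by $d-v$.
\end{proof}

\begin{lemma}\label{local}
Every finite dimensional indecomposable $R$-module $M$ is a module over a finite convex subcategory $B$ containing at most
two critical subcategories, and $\dim M(y)\leq6$ for all $y$ outside these.
\end{lemma}

Modules in coils are described in much greater detail in \cite{MST}; we give a short argument for the bound we need.

\begin{proof}
By Fact \ref{ssc}, over a suitable convex subcategory $M$ either is directing or lies in the family $\mT$ of a coil
algebra.

In the first case let $B$ be the support of $M$, with Tits form $q$. If $v\neq0$ is a non-negative zero of $q$, then
Fact \ref{ssc}(iv) gives $v\geq h$ for a positive radical vector $h$ of a critical subcategory. Since
$q(v+h)+q(v-h)=2q(v)+2q(h)=0$, also $q(v-h)=0$. By induction $v$ is supported on critical subcategories, and
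Lemma \ref{ovs} applies.

In the second case let $D=B_0,\dots,B_n=B$ be the successive enlargements, with coil families $\mT_k$. We recall the
effect of one step \cite[Sect.~2]{AST}. Up to duality, it adds a source $\omega$, and it is determined by a ray
$U_0\to U_1\to\cdots$ in $\mT_k$ and finitely many modules $Y_j$. For operation (ad 1), the $Y_j$ are indecomposables over a
linear quiver which is added at the same time. For (ad 2) and (ad 3), $B_{k+1}$ is the one-point extension $B_k[U_0]$, the
$Y_j$ lie in $\mT_k$, and $\Hom(U_0,-)$ is one-dimensional on the $U_i$ and $Y_j$ and zero on the rest of $\mT_k$.
A module of $\mT_{k+1}$ lies in $\mT_k$, or is a module over the new linear quiver, or is one of the modules $U_i'$,
$Z_{ij}$. These last are one-dimensional at $\omega$ and restrict to $U_i$ and $U_i\oplus Y_j$ respectively. For large $i$
all $U_i'$ and $Z_{ij}$ lie in $\mT_{k+1}$, as do all but finitely many modules of $\mT_k$.

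Fix $y\notin D$. The supremum of $\dim N(y)$ over $N\in\mT_k$ is $1$ when $y$ first appears. Later it can grow only at a
step (ad 2) or (ad 3), or a dual of one, in which $Y_j(y)\neq0$ for some $j$; and then it at most doubles. We show that
there is at most one such non-dual step. By duality this gives $\dim M(y)\leq4$.

Consider such a step, and let $Y'$ be the extension of $Y_j$ to $\omega$ defined by a nonzero map $U_0\to Y_j$. The
projection $Z_{ij}\to Y'$ factors through all $Z_{i'j}$ with $i'>i$, so lies in $\rad^\infty$. Compose it, for large $i$,
with a nonzero map from $Y'$ to the injective $I_y$. This shows that over $B_l$, for any $l>k$, the injective $I_y$ is not
in $\mT_l$. It therefore suffices to prove that over $B_k$ the injective $I_y$ is in $\mT_k$.

If it is not, a nonzero map $Y_j\to I_y$ lies in $\rad^\infty$, so $\Hom(Y_j,N)\neq0$ for infinitely many $N$ in the coil
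of $Y_j$. We can thus choose $N$ so that either $N\in\mT_{k+1}$ and $\Hom(U_0,N)=0$, or $N=U_i$ with $i$ large. A nonzero map
$Y_j\to N$ then extends to $Y'\to N$ or to $Y'\to U_i'$. But the projection above shows that $Y'$ belongs to the
component $\mQ$ of $B_{k+1}$, and this contradicts $\Hom(\mQ,\mT)=0$.
\end{proof}

A reduced walk $w$ in $Q$ defines in the usual way a representation $M(w)$ of $Q$, indecomposable when $w$ is finite. We
call $w$ a \emph{string} if $M(w)$ satisfies the relations. This holds exactly when all subwalks of length at most $2\ell$
are strings.

\begin{lemma}\label{strings}
There are finitely many orbits of periodic lines. Suppose that a set $U$ of vertices supports only finitely many
finite dimensional indecomposables. Then each finite string in $U$ can be cut into a bounded number of pieces, each of
which has length one or runs along a periodic line.
\end{lemma}
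\begin{proof}
Let $\Delta$ be the finite directed graph whose vertices and edges are the $G$-orbits of strings of lengths $2\ell$ and
$2\ell+1$. Orbits of longer strings correspond to paths in $\Delta$. A primitive closed path gives a primitive cyclic
reduced walk in the quiver of $A$, and hence a one-parameter family of indecomposable $A$-modules. Walks which differ up
to rotation and inversion give disjoint families (see \cite{Kra}). Since $A$ is domestic, there are only finitely many
primitive closed paths, so distinct cycles of $\Delta$ are disjoint. The orbit of a periodic line is determined by a cycle,
which proves the first claim. Furthermore, any path in $\Delta$ consists of boundedly many stretches running round cycles
and boundedly many other edges.

A cycle lifts to a two-sided infinite string $w$ which some $g\in G$ shifts by one period. If $g=1$, then $w$ repeats a
closed walk, whose vertices support a one-parameter family. A string in $U$ cannot go round it completely, so the
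corresponding stretch has bounded length.

Suppose $g\neq1$; we show that $w$ runs along a line. The convex hull of $w$ contains no critical subcategory. Otherwise,
by translation, the convex hull of a finite substring $w'$ would contain three, contrary to Lemma \ref{local} for $M(w')$.
Hence each $M(w')$ is directing over its convex hull, and its support is convex and representation-directed. By
Fact \ref{fin}(iv) and periodicity, the full subquiver on the vertices of $w$ has no vertex of valency greater than $2$. It
is convex, connected and $g$-invariant, and $M(w)$ satisfies the relations. So it is a periodic line.
\end{proof}

In particular, boundedly many periodic lines pass through any vertex.

\begin{definition}
Let $\Sg$ be a finite set of vertices. We write $\mC_\Sg$ for the class of $R$-modules $X$ which admit decompositions
$$
X(y)=\bigoplus_{L\ni y}X_L(y)\qquad(y\notin\Sg)
$$
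with the following property. An arrow $y\to z$ with $y,z\notin\Sg$ maps $X_L(y)$ bijectively onto $X_L(z)$ if it belongs to
$L$, and annihilates $X_L(y)$ otherwise.
\end{definition}

Each $\mC_\Sg$ is closed under products and ultraproducts, and $\mC_\emptyset$ consists of the direct sums of modules $M_L$.

\begin{prop}\label{bound}
There is a number $c$ such that every finite dimensional indecomposable $R$-module lies in some $\mC_\Sg$ with
$|\Sg|\leq c$.
\end{prop}
\begin{proof}
Take $M$ and $B$ as in Lemma \ref{local}, and let $S$ be the union of the critical subcategories of $B$. It has bounded
size. The algebra $B'$ obtained by factoring out the vertices of $S$ is representation-finite, by Fact \ref{fin}(i).

Let $M'\subseteq M$ be generated by the spaces $M(y)$ with $y$ at distance at least $\ell$ from $S$. Then $M'$ is a
$B'$-module. A summand of $M'$ vanishing within distance $\ell$ of $S$ is a summand of $M$. Since $\dim M'(y)\leq6$ for all
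$y$, it follows that $M'$ has boundedly many indecomposable summands.

Write one of them as the push-down of a sincere indecomposable $N$, as in Fact \ref{fin}(ii). After removing a nonempty
bounded set of vertices, the quiver of $N$ becomes a union of boundedly many segments whose vertices had valency $2$. On
each segment $N$ is a direct sum of interval modules. Each interval contains an end of the segment, for otherwise it would
split off $N$. So there are at most $12$ intervals on each segment. After boundedly many vertices are removed from its
ends, an interval is empty or spans a submodule of $N$. In the latter case its image in $Q$ is a string with vertices in
$B\setminus S$. (The arrows of $B'$ are unique up to scalars, which can be absorbed into the basis.)

Thus, outside a bounded set of vertices, $M$ has a basis made up of the vectors of boundedly many such strings, and
arrows link each vector only to its neighbours in its string. Cut these strings as in Lemma \ref{strings}, and add the
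vertices of all end points and cut points to the exceptional set. Let $\Sg$ be the result, and let $M_L(y)$ be spanned by
the vectors at $y$ in the pieces assigned to $L$.
\end{proof}

\section{Pure injective modules over the covering}\label{S-cov}

We first describe a morphism $f:X\to Y$ between modules in $\mC_\Sg$, with decompositions fixed. Outside $\Sg$ it has
components $f_{LL'}(y):X_L(y)\to Y_{L'}(y)$, and those with $L=L'$ form its \emph{diagonal}. Commutation with the arrows
outside $\Sg$ is a separate condition for each pair $L,L'$ and each connected component $P$ of $(L\cap L')\setminus\Sg$.
Namely, $f_{LL'}$ must be constant along $P$. It must also vanish on $P$ if, outside $\Sg$, an arrow of $L'$ leaves $P$ or
an arrow of $L$ enters $P$. If $P$ contains no neighbour of $\Sg$, then the part of $f$ carried by $(L,L',P)$ is a morphism
on its own.

For $L\neq L'$ the components of $L\cap L'$ have length at most some constant $\rho$. Indeed two periodic walks in the
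quiver of $A$ which agree for the sum of their periods coincide. Call a vertex \emph{far} if its distance from $\Sg$
exceeds $\rho+1$. Write $L\leq_yL'$ if some morphism $M_L\to M_{L'}$ is nonzero at $y$. Because $\End M_L=K$, this is a
partial order on the lines through $y$. The conditions above show:
\begin{equation}\label{tri}
\text{if $y$ is far and $f_{LL'}(y)\neq0$, then $L\leq_yL'$.}
\end{equation}
So at far vertices morphisms are triangular, and passing to the diagonal respects composition.

\begin{lemma}\label{ext}
Let $W$ be a finite set containing $\Sg$ and its neighbours. There is a finite set $W'\supseteq W$ such that, for all
$X,Y\in\mC_\Sg$, each morphism $f$ between their restrictions to $W'$ agrees on $W$ with a morphism $X\to Y$.
\end{lemma}
\begin{proof}
Only finitely many triples $(L,L',P)$ have $P\cap W\neq\emptyset$. For each, put into $W'$ the set $P$ and its neighbours
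if $P$ is finite, and a segment containing $P\cap W$ if $P$ is infinite (in which case $L=L'$). Keep $f$ on $\Sg$, extend it
as a constant along these $P$, and use zero on all other triples. The conditions listed above hold, and arrows meeting
$\Sg$ lie within $W$.
\end{proof}

\begin{lemma}\label{summand}
A direct summand of a module in $\mC_\Sg$ lies in $\mC_{\Sg'}$, where $\Sg'$ is the set of vertices which are not far. In
particular $\mC_\emptyset$ is closed under summands.
\end{lemma}
\begin{proof}
Let $e$ be an idempotent endomorphism, and work on the quiver of far vertices. By (\ref{tri}), the diagonal $e_0$ of $e$ is
an idempotent endomorphism there, and $u=ee_0+(1-e)(1-e_0)$ is unitriangular. Since $ue_0=eu$, the automorphism $u$
transfers the decomposition of the image of $e_0$ to the image of $e$.
\end{proof}

Let $\mS_k\subseteq\mF(R)$ consist of the functors which vanish on all $\mC_\Sg$ with $|\Sg|\leq k$, and put
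$\mS_{-1}=\mF(R)$. By Proposition \ref{bound}, $\mS_c=0$. By Fact \ref{pp}(ii) and Lemma \ref{summand}, a pure injective
module on which $\mS_0$ vanishes lies in $\mC_\emptyset$.

\begin{prop}\label{kgR}
The category $\mF(R)$ has finite Krull--Gabriel dimension, and every point over $R$ lies in some $\mC_\Sg$.
\end{prop}
\begin{proof}
We first show that every functor has dimension at most $2$ on $\mC_\Sg$. It suffices to treat the functor $X\mapsto X(y)$.
Apply Lemma \ref{ext} with $y\in W$, and let $B$ be a finite connected convex subcategory containing $W'$. By
Fact \ref{ssc}(v), we need only show that each pp formula $\varphi$ in one variable of sort $y$ is equivalent on $\mC_\Sg$
to a pp formula over $B$.

By taking a product, choose $X\in\mC_\Sg$ and $m\in\varphi(X)$ so that every pp formula satisfied by $m$ is a consequence of
$\varphi$ on $\mC_\Sg$. Suppose that an element $m'$ of $X'\in\mC_\Sg$ satisfies all pp formulas over $B$ which $m$
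satisfies. After replacing $X'$ by a pure injective ultrapower, we get a morphism $X|_B\to X'|_B$ taking $m$ to $m'$.
Lemma \ref{ext} gives $m'\in\varphi(X')$. As $\mC_\Sg$ is closed under ultraproducts, a single one of these formulas over
$B$ implies $\varphi$ on $\mC_\Sg$. It is then equivalent to $\varphi$.

Now let $t\in\mS_{k-1}$. We claim that $t$ is nonzero on only finitely many $\mC_\Sg$ with $|\Sg|\leq k$. Otherwise take
distinct sets $\Sg_1,\Sg_2,\dots$ of size $k$ and $X_i\in\mC_{\Sg_i}$ with $t(X_i)\neq0$. A non-principal ultraproduct of the
$X_i$ lies in $\mC_\Sg$, where $y\in\Sg$ when $\{i: y\in\Sg_i\}$ belongs to the ultrafilter. Here $|\Sg|<k$, because the
$\Sg_i$ are distinct. Yet $t$ is nonzero on the ultraproduct, a contradiction.

So the subobject lattice of $t$ modulo $\mS_k$ embeds in a finite product of lattices of m-dimension at most $2$. Thus each
$\mS_{k-1}/\mS_k$ has dimension at most $2$, and the first assertion follows.

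Given a point $X$, choose the least $k$ such that $\mS_k$ vanishes on $X$, and $t\in\mS_{k-1}$ with $t(X)\neq0$. Then $X$ is
in the closure of the union of the closed sets determined by the $\mC_\Sg$ with $|\Sg|\leq k$. Its neighbourhood defined
by $t$ meets only finitely many of these, so $X$ belongs to one of them. Apply Fact \ref{pp}(ii) and Lemma \ref{summand}.
\end{proof}

Call $X$ \emph{almost periodic} if it lies in some $\mC_\Sg$ in such a way that every line $L$ with $X_L\neq0$ meets $\Sg$.
Every point other than the $M_L$ is almost periodic. To see this, add to $\Sg$ its neighbours: a line missing the enlarged
set contributes a direct summand.

A \emph{tail} of an almost periodic module $X$ is an infinite component $r$ of some $L\setminus\Sg$ on which $X_L\neq0$.
There are finitely many tails, and enlarging $\Sg$ merely shortens them. We identify the spaces $X_L(y)$ along $r$ with a
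single space $V_r$. Endomorphisms of $X$ act on $V_r$ through their diagonals.

We may \emph{truncate} a tail by deleting the spaces $X_L(y)$ beyond a chosen vertex, sufficiently far along it. This
gives a submodule of $X$ if that vertex is a sink of $L$, and a quotient if it is a source. Call a finite set $W$
\emph{adapted} to $X$ if it contains all vertices which are not far, all finite components of the sets $L\setminus\Sg$,
and a far vertex of each tail.

The next lemma is the way in which domesticity controls the tails.

\begin{lemma}\label{flags}
Let $Y$ be almost periodic with all $Y(y)$ finite dimensional. Then $\Aut Y$ has finitely many orbits on the set of
families $\Phi=(\Phi_r)$, where $\Phi_r$ is a complete flag in $V_r$.
\end{lemma}
\begin{proof}
Take $W$ adapted to $Y$ and $W'$ as in Lemma \ref{ext}. Let $\kappa$ bound the diameters of critical subcategories. On each
tail $r$ choose $\dim V_r$ sinks, after it has left for good both $W'$ and the vertices within distance $\kappa+1$ of $\Sg$.
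Define a finite dimensional submodule $Y_\Phi\subseteq Y$ by passing, after each chosen sink, to the next smaller member of
$\Phi_r$.

The diagonal of an isomorphism $Y_\Phi\to Y_{\Phi'}$ commutes with the arrows along the tails, so it takes $\Phi$ to
$\Phi'$. By Lemma \ref{ext} the isomorphism agrees on $W$ with an endomorphism of $Y$. This is an automorphism, by
(\ref{tri}) and because $W$ is adapted. So infinitely many orbits would give infinitely many non-isomorphic $Y_\Phi$, all
with the same dimension vector. Among their indecomposable summands there would then be infinitely many non-isomorphic
modules supported on critical subcategories.

Consider such a summand. If its support meets $\Sg$, then all the $Y_\Phi$ agree on the support and its neighbours, so it is
a summand of one fixed $Y_\Phi$. If not, it is a summand of the restriction of some $Y_\Phi$ to the complement of $\Sg$, and
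hence is an interval module on a line. Each case allows only finitely many modules.
\end{proof}

We can now distinguish contracting and expanding ends, as Ringel does for strings.

\begin{prop}\label{ends}
Let $X$ be almost periodic with no summand of the form $M_{L'}$, and let $r\subseteq L$ be a tail. There are a decomposition
$V_r=V_r^-\oplus V_r^+$ and morphisms
$$
u_r:M_L\otimes V_r^-\to X,\qquad p_r:X\to M_L\otimes V_r^+
$$
whose only nonzero components, outside a finite set of vertices, are the inclusion of $V_r^-$ and the projection onto
$V_r^+$ along $r$.
\end{prop}
\begin{proof}
For an almost periodic module $Y$ with tail $r$, let $\inn(Y)\subseteq V_r$ be the sum of the images of the diagonals,
along $r$, of morphisms $M_L\to Y$. Let $\out(Y)\subseteq V_r$ be the common kernel of the diagonals, along $r$, of morphisms
$Y\to M_L$. If $M_L$ is not a summand of $Y$, then $\inn(Y)\subseteq\out(Y)$, since $\End M_L=K$. We claim that equality
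holds if $r$ is the only tail of $Y$.

Suppose first that all $Y(y)$ are finite dimensional and that equality fails. Let $Y_1\subset\dots\subset Y_n\subset M_L$ be
obtained by truncating the end of $L$ opposite to $r$ at $n$ different sinks, beyond the support of $Y$ and its neighbours.
Then $\Hom(Y_i,Y_j)=0$ for $i>j$. Along $r$, morphisms $Y_i\to Y$ have image in $\inn(Y)$, and morphisms $Y\to Y_i$ kill
$\out(Y)$. Therefore the automorphism group of $Y^2\oplus Y_1\oplus\dots\oplus Y_n$ acts on the subquotient
$$
(\out(Y)/\inn(Y))^2\oplus K^n
$$
of its tail space through $\mathrm{GL}_m\times B_n$, where $m\geq2$ is the dimension of the first summand and $B_n$ is the
triangular group. The dimension of the flag variety of this subquotient exceeds that of the group by $(m-1)n-m(m+1)/2$.
Every flag in the subquotient is induced by one in the tail space, so for large $n$ we contradict Lemma \ref{flags}.

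Now let $Y$ have arbitrary dimensions, and let $0\neq v\in\out(Y)$. Then $Y$ is the directed union of the submodules $Y_0$
generated by the copies of $v$ along $r$ and finitely many further elements. Each $Y_0$ is almost periodic, with one tail
and finite dimensional spaces. Write $M_L^*$ for the pointwise dual of $M_L$, so that $\Hom(Y,M_L)$ is dual to
$M_L^*\otimes_RY$. For a vertex $y$ far along $r$, the condition $v\in\out(Y)$ says that $M_L^*(y)\otimes v$ vanishes in this
tensor product. It then vanishes in some $M_L^*\otimes_RY_0$, and so $v\in\out(Y_0)=\inn(Y_0)\subseteq\inn(Y)$. This proves
the claim.

Finally take $W$ adapted to $X$, and truncate all tails except $r$ beyond $W'$, to obtain a submodule $X^\flat$ and a quotient
$X^\sharp$. The claim and Lemma \ref{ext} give
$$
\out(X^\sharp)=\inn(X^\sharp)\subseteq\inn(X)\subseteq\out(X)\subseteq\out(X^\flat)=\inn(X^\flat).
$$
Put $V_r^-=\out(X^\sharp)$ and choose a complement $V_r^+$. Morphisms $M_L\to X^\flat$ realizing a basis of $V_r^-$ give
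$u_r$. The morphisms $X^\sharp\to M_L$ combine to a morphism $X^\sharp\to M_L\otimes K^J$ whose diagonal along $r$ has
kernel $V_r^-$. Composing with a suitable linear map $K^J\to V_r^+$ gives $p_r$.
\end{proof}

\section{Main result}\label{S-main}

Let $X$ be a point over $R$ other than the $M_L$. Define the \emph{completion} $C(X)$ to be the $A$-submodule of
$F_\rho X=\prod_yX(y)$ consisting of the elements which, along each tail $r$, have only finitely many nonzero coordinates in
$V_r^-$. Thus $C(X)$ is a direct sum along the contracting parts $V_r^-$ and a direct product along the expanding parts
$V_r^+$. If $X$ has no tails, then $C(X)=F_\lambda X$.

\begin{theorem}\label{main}
Let $A=R/G$ be a domestic algebra, with $R$ strongly simply connected and $G$ torsion-free. The following is a complete list,
without repetitions, of the indecomposable pure injective $A$-modules.

(a) The band modules $M(L,V)$, where $L$ runs through representatives of the finitely many orbits of periodic lines, and $V$
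through the indecomposable finite dimensional, Pr\"ufer and adic $K[T^{\pm1}]$-modules and the field $K(T)$.

(b) The completions $C(X)$, where $X$ runs through representatives of the orbits of points over $R$ other than the $M_L$.

Each $X$ in (b) is obtained by attaching finitely many periodic tails to an indecomposable module of finite support, its
core. The core is finite dimensional, or is tilted from a Pr\"ufer, adic or generic module over a tame hereditary algebra.
\end{theorem}

The proof will show that $C(X)$ does not depend on the choices made. The assertions about cores are proved in
Section \ref{S-core}. We start with band modules; the next lemma extends the description of modules of the second kind in
\cite{DS} to infinite multiplicities.

\begin{lemma}\label{band}
An $A$-module $N$ with $F_\bullet N\in\mC_\emptyset$ is a finite direct sum of band modules. The module $M(L,V)$ determines
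the orbit of $L$ and, for fixed $L$ and $T$, determines $V$. It is indecomposable, or pure injective, exactly when $V$ is.
\end{lemma}
\begin{proof}
Write $F_\bullet N=\bigoplus_LM_L\otimes V_L$ and fix $L$. The space
$$
H=\Hom_R(M_L,F_\bullet N)=\Hom_A(F_\lambda M_L,N)
$$
is a $K[T^{\pm1}]$-module. As a vector space it is the product of $V_L$ with one copy of $V_{L'}$ for each $L'\neq L$ and
each component $P$ of $L\cap L'$ that carries a morphism $M_L\to M_{L'}$. For $k\geq1$ let $H_k$ be the product of those
factors for which, at every $y\in P$, there is a strict $\leq_y$-chain of length at least $k$ from $L$ to $L'$. Then
$H/H_1=V_L$, and $H_k=0$ for large $k$.

The isomorphisms $gF_\bullet N\cong F_\bullet N$ are triangular, by (\ref{tri}). So each $H_k$ is a submodule of $H$, and only
the diagonals of these isomorphisms contribute to the action of $T$ on $H_k/H_{k+1}$. Hence $T$ permutes the factors of
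this quotient, and it does so freely because the sets $P$ are finite. Thus $H_k/H_{k+1}$ has the form
$\Hom_K(K[T^{\pm1}],U)$ and is injective. Therefore $H_1$ is injective, and $H\to V_L$ has a $K[T^{\pm1}]$-linear section.
Evaluation gives a morphism $M(L,V_L)\to N$. The sum of these over orbit representatives pulls up to a morphism with
bijective diagonal, so it is an isomorphism.

For the remaining claims, pull up a morphism $M(L,V)\to M(L,V')$ and take its diagonal along $L$. This is a
$K[T^{\pm1}]$-linear map $V\to V'$, and the construction is left inverse to the functor $M(L,-)$. By (\ref{tri}), an
idempotent with zero diagonal is zero. The claims follow, using Fact \ref{pp}(iv) and the fact that $M(L,-)$ commutes with
sums and products.
\end{proof}

\begin{lemma}\label{compl}
Let $X$ be a point over $R$ other than the $M_L$.

(i) $C(X)$ is a direct summand of $F_\rho X$, and so is pure injective.

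(ii) If $t\in\mF(A)$ vanishes on all band modules, then the inclusions induce isomorphisms
$t(F_\lambda X)\cong t(C(X))\cong t(F_\rho X)$.

(iii) No nonzero band module is a summand of $C(X)$.
\end{lemma}
\begin{proof}
(i) Let $r\subseteq L$ be a tail, put $V=V_r^-$, and let $\tau$ be the generator of the stabilizer of $L$ which translates
away from $r$. Choose a half-line of $L$ in the direction of $\tau$, starting at a sink, on which $u_r$ vanishes. The
push-down $H$ of the corresponding submodule of $M_L$ is free of finite rank over $K[\tau]$. The sum and the product of
copies of $V$ over the rest of $L$ are the $A$-modules
$$
\Pi_r=H\otimes_{K[\tau]}\bigl(V[\tau^{\pm1}]/V[\tau]\bigr),\qquad
\ov\Pi_r=H\otimes_{K[\tau]}\bigl(V((\tau^{-1}))/V[\tau]\bigr).
$$
As $V[\tau^{\pm1}]/V[\tau]$ is an injective $K[\tau]$-module, the inclusion $\Pi_r\subseteq\ov\Pi_r$ splits. Its cokernel is a
band module. The maps $\ov\Pi_r\to F_\rho X$ given by the $u_r$ induce an isomorphism
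$\bigoplus_r\ov\Pi_r/\Pi_r\to F_\rho X/C(X)$. Hence $F_\rho X$ is the direct sum of $C(X)$ and finitely many band modules.

(ii) The second isomorphism follows from this decomposition. For the first, now put $V=V_r^+$, let $T$ translate in the
direction of $r$, and let $H$ be the push-down of a half-line starting at a sink far along $r$. The sequence
$$
0\to V[T]\to V[[T]]\oplus V[T^{\pm1}]\to V((T))\to0
$$
is pure exact over $K[T]$, because its last term is torsion-free. Tensor with $H$ and sum over the tails. We get a pure exact
sequence $0\to Y\to\ov Y\oplus E\to\ov E\to0$, in which $E$ and $\ov E$ are sums of band modules.

Here $Y\subseteq F_\lambda X$, and $C(X)$ is the pushout of $F_\lambda X$ and $\ov Y$ over $Y$. The morphisms $p_r$ extend
$Y\to E$ to $F_\lambda X$. So pushing the sequence out along $Y\subseteq F_\lambda X$ gives a pure exact sequence
$$
0\to F_\lambda X\to C(X)\oplus E\to\ov E\to0,
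$$
whose component $F_\lambda X\to C(X)$ is the inclusion. Apply $t$.

(iii) It suffices to show that $hf=0$ for all $f:M_L\to F_\bullet C(X)$ and $h:F_\bullet C(X)\to M_L$. Write $f=(f_g)$ with
$f_g:M_L\to gX$, and fix $y\in L$ and $0\neq m\in M_L(y)$. For almost all $g$, the vertex $y$ is far from $g\Sg$, and
$(gX)_L(y)$ is zero or belongs to a tail $gr$. In the latter case $(gp_r)f_g=0$, since $M_L$ is not a summand of $gX$. So
the diagonal component of $f_g(m)$ lies in $V_r^-$. By the definition of $C(X)$, it vanishes for almost all $g$.

Let $J\subseteq G$ be a finite set containing all the exceptions. For each $L'\neq L$ through $y$, let $P$ be the component
of $L\cap L'$ containing $y$. The parts of the $f_g$ with $g\notin J$ carried by $(L,L',P)$ form a morphism
$f^{L'}:M_L\to F_\bullet C(X)$, and
$$
f(m)=\sum_{g\in J}f_g(m)+\sum_{L'}f^{L'}(m).
$$
None of the endomorphisms $hf_g$, $hf^{L'}$ of $M_L$ is invertible: the former factor through $gX$ and the latter have finite
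support. So they are all zero, and $hf=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{kgR}, the Krull--Gabriel filtration of $\mS_0$ is a finite chain
$0=\mK_0\subseteq\dots\subseteq\mK_n=\mS_0$, and it is $G$-invariant. For $s\in\mS_0$ put $\ov s=s\circ F_\bullet\in\mF(A)$.
This functor and its subfunctors vanish on band modules. Let $\ov\mK_j$ be the Serre subcategory generated by the $\ov s$
with $s\in\mK_j$. By Lemma \ref{band}, the points on which $\ov\mK_n$ vanishes are exactly those in (a), and these are
pairwise non-isomorphic.

Let $X$ be a point over $R$ other than the $M_L$. For every $s\in\mS_0$, Lemma \ref{compl}(ii) gives
\begin{equation}\label{finite}
\bigoplus_gs(gX)=\ov s(C(X))=\prod_gs(gX).
\end{equation}
So $s(gX)=0$ for almost all $g$. Since some $s\in\mS_0$ is nonzero on $X$ and $G$ is torsion-free, the translates $gX$ are
pairwise non-isomorphic.

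Choose $j$ maximal such that $\mK_j$ vanishes on $X$. Some $s\in\mK_{j+1}$ is simple modulo $\mK_j$ and isolates $X$. Then
$s(gX)=0$ for $g\neq1$, so $\ov s(F_\lambda X)=s(X)=\ov s(F_\rho X)$. Fix $0\neq a_0\in s(X)$.

We claim that $\ov s$ is simple modulo $\ov\mK_j$. It is nonzero there, as $C(X)$ shows. Let $t\subseteq\ov s$, let $N$ be a
point on which $\ov\mK_j$ vanishes, and let $0\neq a\in\ov s(N)$. Fact \ref{pp}(iii) gives morphisms $X\to F_\bullet N\to X$
taking $a_0$ to $a$ and $a$ to $a_0$. Their adjoints $F_\lambda X\to N\to F_\rho X$ do the same. Therefore
$$
a_0\in t(F_\lambda X)\ \Rightarrow\ a\in t(N)\ \Rightarrow\ a_0\in t(F_\rho X)=t(F_\lambda X).
$$
The outer condition does not depend on $N$ or $a$. So either $t(N)=\ov s(N)$ for all such $N$, or $t(N)=0$ for all such $N$.
This proves the claim.

Next we show that $C(X)$ is the point $N$ isolated by $\ov s$. By Fact \ref{pp}(iii), $C(X)=N\oplus N'$ with
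$a_0\in\ov s(N)$. Let $e$ be the projection onto $N$. It induces a morphism $F_\lambda X\to F_\rho X$, whose pull-up is a
matrix of morphisms $e_{gh}:hX\to gX$. The entry $e_{11}$ fixes $a_0$ and $\End X$ is local, so $e_{11}$ is invertible. So
are its translates $e_{gg}$. The other entries are non-isomorphisms, and hence every finite principal submatrix is invertible.
By (\ref{finite}), $e$ acts bijectively on $\ov{s'}(C(X))$ for each $s'\in\mS_0$. Thus $\ov\mK_n$ vanishes on $N'$, and $N'$ is
a sum of band modules. Lemma \ref{compl}(iii) gives $N'=0$.

Conversely, let $N$ be a point over $A$ not in (a). Take $j$ maximal such that $\mK_j$ vanishes on $F_\bullet N$, and
$s\in\mK_{j+1}$, simple modulo $\mK_j$, with $\ov s(N)\neq0$. If $X$ is the point isolated by $s$, then $\ov s$ isolates both
$N$ and $C(X)$. So $N\cong C(X)$.

Finally, $C(gX)\cong C(X)$. If $C(X')\cong C(X)$, then (\ref{finite}) shows, for $j$ and $s$ chosen as above for $X$, that
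$\mK_j$ vanishes on $X'$ and that $s(gX')\neq0$ for some $g$. Hence $gX'\cong X$.
\end{proof}

For the universal covering of a string algebra there are no critical subcategories, and the cores are finite strings. The
modules $X$ in (b) are then the finite, 1-sided almost periodic and 2-sided biperiodic strings. Each $V_r$ is
one-dimensional, and $C(X)$ is Ringel's direct sum, direct product or mixed module. So Theorem \ref{main} contains the main
theorem of \cite{PP}.

\begin{theorem}\label{kg}
Every algebra $A$ as in Theorem \ref{main}, and in particular every domestic monomial algebra, has finite Krull--Gabriel
dimension. Every pure injective $A$-module is the pure injective hull of a direct sum of modules from the list. In particular
none is superdecomposable.
\end{theorem}
\begin{proof}
The functor $s\mapsto\ov s$ is exact, and we have shown that it takes simple objects of $\mK_{j+1}/\mK_j$ to simple objects.
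So all objects of $\ov\mK_{j+1}/\ov\mK_j$ have finite length. Composition with the functors $M(L,-)$ gives a faithful exact
functor from $\mF(A)/\ov\mK_n$ to a finite product of copies of $\mF(K[T^{\pm1}])$. Hence this quotient has dimension at most
$2$, and $\mF(A)$ has finite dimension. The remaining statements hold over any ring whose Krull--Gabriel dimension is defined
(see \cite{Preb}).
\end{proof}

\section{Cores}\label{S-core}

It remains to describe the middle part of a point over $R$. Let $X$ be almost periodic, let $W$ be adapted to $X$, and take
$W'$ from the proof of Lemma \ref{ext}. A \emph{core} of $X$ is a submodule $X^\circ$ obtained by truncating every tail beyond
$W'$. It has finite support, and $X$ is recovered from it by prolonging the tails.

\begin{lemma}\label{core}
$X$ is a point if and only if $X^\circ$ is.
\end{lemma}
\begin{proof}
For any set $J$, morphisms $X^J\to X$ and $(X^\circ)^J\to X^\circ$ have the same restrictions to $W$. In one direction use the
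construction in Lemma \ref{ext}. In the other, delete the off-diagonal parts carried by components which miss $W$, and
restrict. Both constructions preserve the property of extending the summation map. So $X$ is pure injective exactly when
$X^\circ$ is.

Outside $\Sg$, each of the two modules is a direct sum of interval modules, all of which meet $W$ and have endomorphism ring
$K$. By Azumaya's theorem, a summand vanishing on $W$ is zero. If one of the modules has local endomorphism ring, then every
idempotent endomorphism of the other restricts to $0$ or $1$ on $W$, and so is $0$ or $1$.
\end{proof}

\begin{prop}\label{tilted}
Let $N$ be an infinite dimensional point over a finite convex subcategory of $R$. Then $N$ is a module over a convex
subcategory which is tilted of Euclidean type. It has the form $\Hom_H(E,N_0)$ or $\Ext^1_H(E,N_0)$, where $E$ is a tilting
module, and $N_0$ a Pr\"ufer, adic or generic module, over a tame hereditary algebra $H$.
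\end{prop}
\begin{proof}
By Fact \ref{ssc}(i) and density of the finite dimensional points, $N$ is a module over a convex coil algebra $B$. Suppose
that it is a module over neither $B^-$ nor $B^+$. Then $N$ lies in the closure of one of the finitely many coils $\Gamma$ which
are not tubes of $D$. Choose $y\notin B^-$ with $N(y)\neq0$. The projective $P_y$ lies in $\mT$. It maps non-trivially to some
module of $\Gamma$, so $P_y\in\Gamma$.

Away from its mouth a coil has the shape of a tube. Thus, outside a finite set $\Gamma_0$, each $U\in\Gamma$ starts a ray
$U=U_0\to U_1\to\cdots$ with almost split sequences
$$
0\to U_i\to U_{i+1}\oplus U_i^*\to U_{i+1}^*\to0,
$$
and repeating $U\mapsto U^*$ leads into $\Gamma_0$. Let $s_U$ be the cokernel of $\Hom(U^*,-)\to\Hom(U,-)$.

Suppose that $s_U(N)=0$ for all $U\notin\Gamma_0$. Then every morphism from a module of $\Gamma$ to $N$ factors through a sum of
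modules of $\Gamma_0$. Such a morphism also factors through a left almost split map. Hence it factors through arbitrarily long
composites of radical maps between sums of modules of $\Gamma_0$, and so is zero. This contradicts $\Hom(P_y,N)\neq0$. So we
may fix $U$ with $s_U(N)\neq0$.

The almost split sequences above are pushout squares. They show that $s_{U_{i+1}}$ is the unique maximal subfunctor of
$s_{U_i}$. So a subfunctor of $s_U$ either has finite colength or is contained in all the $s_{U_i}$. In the second case it
vanishes on $\Gamma$, as $\rad^\infty$ does. Therefore $s_U$ is simple on the closed set of infinite dimensional points in the
closure of $\Gamma$, and isolates $N$ there.

The module $U_\infty=\varinjlim U_i$ lies in the corresponding definable subcategory, since functors of finite length vanish on
almost all $U_i$. Also $s_U(U_\infty)\neq0$. So $N$ is a summand of the pure injective hull of $U_\infty$. But $U_\infty(z)=0$
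for $z\notin B^+$: here $I_z\in\mT$, and a nonzero morphism $U_\infty\to I_z$ would restrict to a nonzero element of some
$\rad^\infty(U_i,I_z)$. So $N$ is a $B^+$-module, a contradiction.

We may thus assume that $N$ is a module over the algebra tilted from $H$ by $E$. By the tilting theorem, $\Hom_H(E,-)$ and
$\Ext^1_H(E,-)$ identify two definable subcategories of $H$-modules with two definable subcategories of modules over the
tilted algebra. Between them the latter contain all finite dimensional points, and hence all points. Now use the list of points
over $H$ from \cite{Pre98,Rin98}.
\end{proof}

This completes the proof of Theorem \ref{main}. We end with a further resemblance to strings.

\begin{cor}
If a point $X$ has finite dimensional core, then $\sum_r\dim V_r\leq2$.
\end{cor}
\begin{proof}
The local ring $\End X$ acts on all composition factors of $\bigoplus_rV_r$ through one homomorphism to $K$. Suppose there are
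three such factors. Then $\Aut(X^3)$ acts on three corresponding subquotients $K^3$ of the tail spaces through a single copy of
$\mathrm{GL}_3$. Triples of flags in $K^3$ form a variety of dimension $9$, whereas $\dim\mathrm{PGL}_3=8$. This contradicts
Lemma \ref{flags}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AST} I.~Assem, A.~Skowro\'nski, B.~Tom\'e, Coil enlargements of algebras, Tsukuba J. Math., 19 (1995), 453--479.

\bibitem{BC} R.~Bennett-Tennenhaus, W.~Crawley-Boevey, $\Sigma$-pure-injective modules for string algebras and linear
relations, J. Algebra, 513 (2018), 177--189.

\bibitem{Bon82} K.~Bongartz, Treue einfach zusammenh\"angende Algebren I, Comment. Math. Helv., 57 (1982), 282--330.

\bibitem{Bon83} K.~Bongartz, Algebras and quadratic forms, J. London Math. Soc., 28 (1983), 461--469.

\bibitem{Bon13} K.~Bongartz, On representation-finite algebras and beyond, arXiv:1301.4088.

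\bibitem{BG} O.~Bretscher, P.~Gabriel, The standard form of a representation-finite algebra, Bull. Soc. Math. France,
111 (1983), 21--40.

\bibitem{Bus} M.~Bushell, Ziegler spectra of self injective algebras of polynomial growth, arXiv:1712.01575.

\bibitem{CB} W.~Crawley-Boevey, Tame algebras and generic modules, Proc. London Math. Soc., 63 (1991), 241--265.

\bibitem{DS} P.~Dowbor, A.~Skowro\'nski, Galois coverings of representation-infinite algebras, Comment. Math. Helv.,
62 (1987), 311--337.

\bibitem{Gab} P.~Gabriel, The universal cover of a representation-finite algebra, pp.~68--105 in: Lecture Notes in Math.,
Vol.~903, Springer, 1981.

\bibitem{Har} R.J.~Harland, Pure-injective modules over tubular algebras and string algebras, PhD Thesis, University of
Manchester, 2011.

\bibitem{Kra} H.~Krause, Maps between tree and band modules, J. Algebra, 137 (1991), 186--194.

\bibitem{LPP} R.~Laking, M.~Prest, G.~Puninski, Krull--Gabriel dimension of domestic string algebras, Trans. Amer. Math.
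Soc., 370 (2018), 4813--4840.

\bibitem{MST} P.~Malicki, A.~Skowro\'nski, B.~Tom\'e, Indecomposable modules in coils, Colloq. Math., 93 (2002), 67--130.

\bibitem{Pas} G.~Pastuszak, On Krull--Gabriel dimension and Galois coverings, Adv. Math., 349 (2019), 959--991;
arXiv:1801.05979.

\bibitem{Pen91} J.A.~de la Pe\~na, On the dimension of the module-varieties of tame and wild algebras, Comm. Algebra,
19 (1991), 1795--1807.

\bibitem{Pen93} J.A.~de la Pe\~na, Tame algebras with sincere directing modules, J. Algebra, 161 (1993), 171--185.

\bibitem{Pre98} M.~Prest, Ziegler spectra of tame hereditary algebras, J. Algebra, 207 (1998), 146--164.

\bibitem{Preb} M.~Prest, Purity, Spectra and Localisation, Cambridge University Press, 2009.

\bibitem{PP} G.~Puninski, M.~Prest, Ringel's conjecture for domestic string algebras, Math. Z., 282 (2016), 61--77;
arXiv:1407.7470.

\bibitem{Rin84} C.M.~Ringel, Tame Algebras and Integral Quadratic Forms, Lecture Notes in Math., Vol.~1099, Springer, 1984.

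\bibitem{Rin95} C.M.~Ringel, Some algebraically compact modules. I, pp.~419--439 in: Abelian Groups and Modules, Kluwer, 1995.

\bibitem{Rin98} C.M.~Ringel, The Ziegler spectrum of a tame hereditary algebra, Colloq. Math., 76 (1998), 105--115.

\bibitem{Rin00} C.M.~Ringel, Infinite length modules. Some examples as introduction, pp.~1--73 in: Infinite Length Modules,
Birkh\"auser, 2000.

\bibitem{Sar} S.~Sardar, Geometric hammocks: surface laminations and the Ziegler spectrum of string algebras,
arXiv:2611.12931.

\bibitem{Sk97a} A.~Skowro\'nski, Simply connected algebras of polynomial growth, Compositio Math., 109 (1997), 99--133.

\bibitem{Sk97b} A.~Skowro\'nski, Tame algebras with strongly simply connected Galois coverings, Colloq. Math., 72 (1997),
335--351.

\bibitem{Sk16} A.~Skowro\'nski, The Krull--Gabriel dimension of cycle-finite artin algebras, Algebr. Represent. Theory,
19 (2016), 215--233.

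\bibitem{Wen} M.~Wenderlich, Krull dimension of strongly simply connected algebras, Bull. Polish Acad. Sci. Math.,
44 (1996), 473--480.

\end{thebibliography}
\end{document}
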